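\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Bx}{(\mathcal B_x)}
\newcommand{\Btx}{(\mathcal B_{t,x})}
\newcommand{\Bd}{(\mathcal B_\downarrow)}
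\newcommand{\Bu}{(\mathcal B_\uparrow)}

\title{Renormalized solutions to parabolic equations in arbitrary
Musielak--Orlicz spaces:\\ existence up to a defect and anomalous dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\partial_tu-\dv A(t,x,\nabla u)=f$ with $L^1$ data, where the
monotone field $A$ is governed by an anisotropic $N$-function $M(t,x,\xi)$.
Without any balance, doubling or density assumption we construct an
order-preserving, $L^1$-contractive family of entropy solutions, which are
renormalized up to a nonnegative defect measure. The defect disappears if $M$
is balanced in space alone. It also disappears if $M$ is doubling and almost
decreasing in time, with no regularity in space.

In general the defect cannot be removed. For each $q>p+\alpha$ there is a double
phase equation, with a weight of class $C^{0,\alpha}$ in space, which has no
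renormalized solution for an open dense set of data. The same happens for the
variable exponent Laplacian with a continuous exponent. The spaces are reflexive
and smooth functions are dense in them. This answers a question of Chlebicka,
Gwiazda and Zatorska-Goldstein in the negative.

\medskip\noindent
\emph{Keywords:} renormalized solutions, Musielak--Orlicz spaces, defect measure,
nonexistence.\\ \emph{MSC:} 35K55, 35A01, 35A02.
\end{abstract}

\section{Introduction}

This paper determines what remains of the theory of renormalized solutions when
the modular function has no regularity in time and space. The problem is
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\partial_tu-\dv A(t,x,\nabla u)=f&\text{in }\OT=(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
Throughout, $\Omega\subset\R^N$ is a bounded Lipschitz domain, $N\ge2$,
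$0<T<\infty$, $f\in L^1(\OT)$ and $u_0\in L^1(\Omega)$.

Chlebicka, Gwiazda and Zatorska-Goldstein \cite[Theorem~1.2]{CGZ} proved that
\eqref{eq} has a unique renormalized solution if the $N$-function $M$ governing
$A$ satisfies one of two conditions, $(\mathcal M)$ or $(\mathcal M_p)$, which
limit its oscillation in both $t$ and $x$. For time-independent $M$,
reflexivity can take the place of such a condition \cite{CGZ0}. They asked
whether $M,M^*\in\Delta_2$ also suffices when $M$ depends on time. We show that
it does not, since even existence fails. On the other hand, existence holds for
\emph{every} $N$-function once an additional dissipation is allowed in the
renormalized equation.

For power growth, renormalized and entropy solutions of \eqref{eq} were studied
in \cite{BM,Pr}, and they coincide \cite{DP}. The results closest to ours are
the following. Bul\'\i\v cek, Gwiazda and Skrzeczkowski \cite{BGS} removed
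continuity in time and weakened the balance in space. For bounded data they
obtained weak solutions, which are unique if $M$ is isotropic.
Bul\'\i\v cek and Wo\'znicki \cite{BW} treated $L^1$ data for variable exponents
that are log-H\"older continuous in $x$. Li and Zhang \cite{LZ} proved existence,
uniqueness and equivalence of entropy and renormalized solutions for isotropic
$M$. They assume a Poincar\'e-type condition and density of smooth functions in
a topology that also controls $\partial_tu$. Without continuity assumptions,
Alkhutov and Zhikov \cite{AZ} constructed finite energy weak solutions for
measurable exponents separated from $1$ and $\infty$.

\subsection*{The operator}
Let $M$ be an $N$-function in the sense of Section~\ref{ss:sp}. We assume that,
for a.e.\ $(t,x)$ and all $\xi,\eta\in\R^N$,
\begin{itemize}
\item[($\mathcal A$1)] $A:\OT\times\R^N\to\R^N$ is a Carath\'eodory function;
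\item[($\mathcal A$2)] $A(t,x,\xi)\cdot\xi\ge
c_0\big(M(t,x,\xi)+M^*(t,x,A(t,x,\xi))\big)$ with a constant $c_0>0$;
\item[($\mathcal A$3)] $(A(t,x,\xi)-A(t,x,\eta))\cdot(\xi-\eta)\ge0$.
\end{itemize}
These hypotheses follow from those of \cite{CGZ} and are in force everywhere
below. We usually omit $(t,x)$ in $A$ and $M$, and $\iint$ is the integral over
$\OT$. The energy space and the classes of test functions are
\begin{align*}
V&=\{v\in L^1(0,T;W^{1,1}_0(\Omega)):\ \nabla v\in L_M\},\\
\cD&=\{\vp\in V:\ \partial_t\vp\in L^\infty(\OT),\ \vp=0\text{ for $t$ near }T\},\\
\cD_0&=\{\vp\text{ Lipschitz, with compact support in }[0,T)\times\Omega\},\\
\cX&=\{\vp\in V\cap L^\infty(\OT):\ \partial_t\vp\in L^\infty(\OT),\ \nabla\vp\in E_M\}.
\end{align*}
Functions from $\cD$ are bounded, and $\cD_0\subset\cD\cap\cX$.

\subsection*{Balance conditions}
Our existence theorem uses none of the conditions listed here. They serve to
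exclude the defect or to obtain uniqueness. For a set $Z$ let
$M_Z(\xi)=\operatorname{ess\,inf}_{Z\cap\OT}M(\cdot,\xi)$, and let $M_Z^{**}$ be
the convex envelope of $M_Z$. If $Z$ lies in a time slice, the essential infimum
is taken in $x$. In each condition $C_0\ge1$ and $0\le b\in L^1(\OT)$ are fixed.
\begin{itemize}
\item[$\Bx$] For all small $r$ and a.e.\ $(t,x)$, with $Z=\{t\}\times B_r(x)$,
\begin{equation}\label{bal}
M(t,x,\xi/C_0)\le M_Z^{**}(\xi)+b(t,x)\qquad\text{whenever }|\xi|\le1/r.
\end{equation}
\item[$\Btx$] The same holds with $Z=(t,t+r)\times B_r(x)$.
\item[$\Bd$] $M(t,x,\xi/C_0)\le M(s,x,\xi)+b(t,x)$ for a.e.\ $(s,t,x)$ with
$s<t$, and all $\xi$.
\item[$\Bu$] The same holds with $s>t$.
\end{itemize}
Condition $\Bx$ is essentially that of \cite{BGS}. Each of $(\mathcal M)$ and
$(\mathcal M_p)$ implies $\Bx$ and $\Btx$, see Lemma~\ref{lem:M}. The last two
conditions put no restriction on the dependence on $x$, so they allow
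Lavrentiev's phenomenon \cite{Z}.

\subsection*{Renormalized solutions}
Let $T_k(s)=\max\{-k,\min\{s,k\}\}$ and $\Theta_k(s)=\int_0^sT_k$. For
$h\in C^1_c(\R)$ put $H(s)=\int_0^sh$ and
\[
\cE_u(h,\vp)=-\iint\big(H(u)-H(u_0)\big)\partial_t\vp
+\iint A(\nabla u)\cdot\nabla(h(u)\vp)-\iint fh(u)\vp .
\]
Following \cite{CGZ}, we call $u\in L^1(\OT)$ a \textbf{renormalized solution} if
\begin{itemize}
\item[($\mathcal R$1)] $T_k(u)\in V$ and $A(\nabla T_k(u))\in L_{M^*}$ for all $k>0$;
\item[($\mathcal R$2)] $\cE_u(h,\vp)=0$ for all $h\in C^1_c(\R)$ and $\vp\in\cD$;
\item[($\mathcal R$3)] $\int_{\{l<|u|<l+1\}}A(\nabla u)\cdot\nabla u\to0$ as $l\to\infty$.
\end{itemize}
In \cite{CGZ} the neighbourhood of $T$ on which $\vp$ vanishes may depend on
$x$. A cut-off in time shows that this gives the same notion. We call $u$ a
\textbf{renormalized solution with defect} if ($\mathcal R$2) is replaced by
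\begin{itemize}
\item[($\mathcal R2'$)] there is a Radon measure $m\ge0$ on
$\overline{\OT}\times\R$ such that $m(\{l\le|s|\le l+1\})\to0$ as $l\to\infty$ and
\[
\cE_u(h,\vp)=-\int h'(s)\vp(t,x)\,dm(t,x,s)
\qquad\text{for all }h\in C_c^1(\R),\ \vp\in\cD_0 .
\]
\end{itemize}
Smooth truncations of such a function solve the equation up to measures whose
total variation tends to zero. This is the property on which Petitta, Ponce and
Porretta \cite{PPP} base their notion of renormalized solution. The form of $m$
is familiar from kinetic formulations \cite{CP}.

\begin{theo}[Existence for every $N$-function]\label{th:ex}
There is a map $\cS:L^1(\OT)\times L^1(\Omega)\to L^\infty(0,T;L^1(\Omega))$ such
that $u=\cS(f,u_0)$ has the following properties.
\begin{itemize}
\item[(i)] It is a renormalized solution with defect.
\item[(ii)] It is an entropy solution: for $\vp\in\cX$, $k>0$ and a.e.\ $\tau\in(0,T)$,
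\begin{multline}\label{ent}
\int_\Omega\Theta_k(u-\vp)(\tau)+\int_0^\tau\!\!\int_\Omega A(\nabla u)\cdot\nabla T_k(u-\vp)\\
\le\int_\Omega\Theta_k(u_0-\vp(0))+\int_0^\tau\!\!\int_\Omega(f-\partial_t\vp)T_k(u-\vp).
\end{multline}
\item[(iii)] If $\tilde u=\cS(\tilde f,\tilde u_0)$, then for a.e.\ $\tau$
\begin{equation}\label{contr}
\|(u-\tilde u)^+(\tau)\|_1\le\|(u_0-\tilde u_0)^+\|_1+\int_0^\tau\|(f-\tilde f)^+(t)\|_1\,dt.
\end{equation}
\item[(iv)] For bounded data, $u\in V$ is a weak solution with test functions
$\cD_0$, and
\begin{equation}\label{bdd}
\|u\|_\infty\le\|u_0\|_\infty+\int_0^T\|f(t)\|_\infty dt,\qquad
\iint A(\nabla u)\cdot\nabla u\le\|u\|_\infty(\|f\|_1+\|u_0\|_1).
\end{equation}
\end{itemize}
\end{theo}

\begin{theo}[Absence of the defect and uniqueness]\label{th:nd}\
\begin{itemize}
\item[(a)] Under $\Bx$, every renormalized solution with defect is a
renormalized solution.
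\item[(b)] If $\Bd$ holds and $M\in\Delta_2$, then $\cS(f,u_0)$ is a renormalized
solution. It is the only one that satisfies \eqref{ent}.
\item[(c)] There is at most one renormalized solution if $\Bu$ holds, if $\Btx$
holds, or if $M=M(t,x,|\xi|)$ and $\Bx$ holds.
\end{itemize}
\end{theo}

Together these two theorems contain \cite[Theorem~1.2]{CGZ}. The next one shows
that in Theorem~\ref{th:ex} one can neither drop the defect nor add uniqueness
of renormalized solutions, even for the two model equations.

\begin{theo}[Nonexistence and nonuniqueness in reflexive spaces]\label{th:ce}
Fix $\Omega$, $T$ and $p>1$. Let $A(t,x,\xi)=M(t,x,\xi)\,\xi/|\xi|^2$, where $M$
belongs to one of the following classes.
\begin{itemize}
\item[\rm(DP)] $M=|\xi|^p+a(t,x)|\xi|^q$, where $\alpha\in(0,1]$ and
$q>p+\alpha$ are prescribed, $a\ge0$, and
\[|a(t,x)-a(s,y)|\le C\big(|x-y|+|t-s|^{1/p}\big)^\alpha .\]
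\item[\rm(VE)] $M=|\xi|^{P(t,x)}$, where $P\ge p$ has modulus of continuity
$O\big(\frac{\log\log(1/r)}{\log(1/r)}\big)$ on $\overline{\OT}$.
\end{itemize}
Each class contains two $N$-functions for which $C_c^\infty(\OT)$ is norm dense
in $V$ and the following holds.
\begin{itemize}
\item[(a)] For the first one, \eqref{eq} has no renormalized solution for all
$(f,u_0)$ in an open dense subset of $L^1(\OT)\times L^1(\Omega)$. This subset
contains a pair $(0,u_0)$ with $u_0\in C_c^\infty(\Omega)$.
\item[(b)] For the second one, the same pair $(0,u_0)$ admits a continuum of
bounded renormalized solutions.
\end{itemize}
\end{theo}

In both classes $M,M^*\in\Delta_2$. So the question of \cite{CGZ} has a negative
answer for existence and for uniqueness, and absence of Lavrentiev's phenomenon
does not help. By Theorem~\ref{th:ex}(ii), the equivalence of entropy and
renormalized solutions fails too.

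\begin{coro}[The range of existence for double phase growth]
Let $1<p<q$ and $\alpha\in(0,1]$. Problem \eqref{eq} with
$A=|\xi|^{p-2}\xi+a|\xi|^{q-2}\xi$ has a renormalized solution for all $L^1$ data
and all $0\le a\in L^\infty(0,T;C^{0,\alpha}(\overline\Omega))$ if and only if
$q\le p+\alpha$. In this range the solution is unique.
\end{coro}

Indeed, if $q\le p+\alpha$ and $r\le1$, then $r^\alpha|\xi|^q\le|\xi|^p$ for
$|\xi|\le1/r$, which gives $\Bx$.

\begin{ex}[No regularity in space]
Theorem~\ref{th:nd}(b) applies to $|\xi|^{P(t,x)}$ with $\inf P>1$, and to
$|\xi|^p+a(t,x)|\xi|^q$ with arbitrary $q>p>1$ and $a\ge0$. It suffices that $P$
and $a$ be bounded, measurable and nonincreasing in $t$. Parts (b) and (c)
together give existence and uniqueness for every time-independent $M\in\Delta_2$.
\end{ex}

We do not determine the exact modulus of continuity at which existence fails in
(VE). Ours exceeds the log-H\"older modulus by the factor $\log\log(1/r)$. We also
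do not decide whether $\Bx$ alone gives uniqueness for anisotropic $M$.

\subsection*{The methods}
The flux is usually identified by testing with a regularization of the limit
function, and this is where a balance condition is needed. We test instead with
a truncation of $u_n-\ell$, where $\ell$ is the tangent plane of the limit at a
point, and then shrink the cylinder around this point. The argument combines the
truncation of Boccardo and Murat \cite{BoMu} with a blow-up in the manner of
Fonseca and M\"uller \cite{FM}.

Theorem~\ref{th:nd} rests on chain rules that tolerate a small measure in the
equation. We mollify in space as in \cite{BGS}, use difference quotients in time
as in \cite{AL}, and follow \cite{BM} for uniqueness. Monotonicity in time has
also been used for approximation in double phase problems in \cite{SS}.

Theorem~\ref{th:ce} is based on counter-current heat exchange. Two bodies can
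almost swap their temperatures if they are cut into many pieces which are put in
contact pairwise. Komisarski \cite{K} linked such thermodynamic paradoxes to
divergent products of conditional expectations. We show that switching between
two phases realizes these contacts, and repeat the swap on all dyadic scales in
finite time, as in Depauw's example for the transport equation \cite{De}. The
diffusion itself then mixes the solution, and part of the energy is lost at a
single instant.

\subsection*{Organization of the paper}
Section~\ref{s:fr} fixes the setting and Section~\ref{s:ap} contains the chain
rules. Theorems~\ref{th:ex} and~\ref{th:nd} are proved in Section~\ref{s:ex}, and
Theorem~\ref{th:ce} in Section~\ref{s:ce}. Two auxiliary lemmas are left to the
Appendix.

\section{Analytical framework}\label{s:fr}

\subsection{Notation}
We write $z=(t,x)$ and extend functions by zero for $x\notin\Omega$. A
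\emph{kernel} is a probability density $\vr$ supported in the unit ball of
$\R^N$. We set $\vr_r=r^{-N}\vr(\cdot/r)$, and $*$ is convolution in $x$. A
\emph{cut-off} is a nonincreasing $\theta\in C^1_c([0,T))$ with values in
$[0,1]$. Limits in $t$ of functions defined for a.e.\ $t$ are essential limits.

For $l\in\mathbb N$ fix an even $h_l\in C^1_c(\R)$ with
$\one_{[-l,l]}\le h_l\le\one_{[-l-1,l+1]}$ and $|h_l'|\le2$, and put
$S_l(s)=\int_0^sh_l$. If all $T_k(u)$ lie in $V$, then $\nabla u$ means
$\nabla T_k(u)$ on $\{|u|<k\}$.

\subsection{Musielak--Orlicz spaces}\label{ss:sp}
By an \emph{$N$-function} we mean a locally integrable $N$-function in the sense
of \cite{CGZ}. Thus $M:\OT\times\R^N\to[0,\infty)$ is a Carath\'eodory function,
even and convex in $\xi$, with $M(z,0)=0$. For $\xi\ne0$ the function
$M(\cdot,\xi)$ is integrable and has positive essential infimum. Finally,
$M(z,\xi)/|\xi|$ tends to $0$ as $\xi\to0$ and to $\infty$ as $|\xi|\to\infty$,
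essentially uniformly in $z$. Its conjugate is
$M^*(z,\eta)=\sup_\xi(\xi\cdot\eta-M(z,\xi))$. Note that ($\mathcal A$2) forces
$A(0)=0$.

The space $L_M$ consists of the fields $\xi$ with $\iint M(\xi/\lambda)<\infty$
for some $\lambda>0$, and carries the Luxemburg norm. The closure $E_M$ of bounded
fields is separable. We write $M\in\Delta_2$ if $M(z,2\xi)\le CM(z,\xi)+b(z)$
with $b\in L^1(\OT)$; in this case $L_M=E_M$. See \cite[Section~2.2]{CGZ}. We say
that $\xi_j\to\xi$ \emph{modularly} if $\xi_j\to\xi$ in measure and
$M(\xi_j/\lambda)$ is uniformly integrable for some $\lambda$.

By convexity, $\sup_{|\xi|\le L}M(\cdot,\xi)$ is integrable for every $L$. With
Young's inequality and Vitali's theorem this gives the following standard facts.
\begin{itemize}
\item[(F1)] A bound on $\iint M(\xi_j)$ or on $\iint M^*(\xi_j)$ makes $\xi_j$
uniformly integrable. Both integrals are weakly lower semicontinuous in $L^1$. If
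$\iint M^*(\xi_j)$ is bounded and $\xi_j\rightharpoonup\xi$ in $L^1$, then
$\iint\xi_j\cdot\eta\to\iint\xi\cdot\eta$ for $\eta\in E_M$.
\item[(F2)] If $\xi_j\to\xi$ modularly, then $G\cdot\xi_j\to G\cdot\xi$ in $L^1$
for each $G\in L_{M^*}$. Modular convergence is preserved by sums and by bounded
scalar factors that converge in measure. Uniformly bounded fields that converge
in measure converge modularly.
\end{itemize}

\subsection{Auxiliary results}\label{ss:aux}
Let $\tilde A$ be a monotone Carath\'eodory field with
$\tilde A(\xi)\cdot\xi\ge c|\xi|^2$ and $|\tilde A(\xi)|\le C(1+|\xi|)$, where
$c>0$. For bounded data, \eqref{eq} with $\tilde A$ in place of $A$ has a unique
solution in $L^2(0,T;H^1_0)\cap H^1(0,T;H^{-1})$, see \cite[Chapter~2]{L}. The
usual chain rule holds in this space. It yields \eqref{contr} and the first bound
in \eqref{bdd} for these solutions.

We also use \cite[Corollary~4]{S} in the following form. A sequence bounded in
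$L^1(0,T;W^{1,1}_0(\Omega))$, with time derivatives bounded in
$L^1(0,T;H^{-s}(\Omega))$ for some $s>N/2$, is relatively compact in $L^1(\OT)$.

\section{Approximation in Musielak--Orlicz spaces}\label{s:ap}

Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity
$\{\omega_i\}$ on $\overline\Omega$, smooth kernels $\vr^i$ and $c>0$ such that,
for small $r$ and every $v$,
\[
K_rv=\sum_i\omega_i\,(\vr^i_r*v)\qquad\text{vanishes where }\dist(x,\partial\Omega)\le cr .
\]
Indeed, in a boundary chart one supports $\vr^i$ in a small ball around half the
inward coordinate vector. Clearly $\|K_rv\|_\infty\le\|v\|_\infty$ and
$|\nabla K_rv|\le C\|v\|_\infty/r$. For $v\in V$ we have
\begin{equation}\label{gradK}
\nabla K_rv=\sum_i\omega_i\,(\vr_r^i*\nabla v)+\sum_i\nabla\omega_i\,(\vr_r^i*v)
\longrightarrow\nabla v\quad\text{in }L^1 .
\end{equation}
For any kernel $\vr$, integration along segments gives
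\begin{equation}\label{seg}
|v-\vr_r*v|\le r\,\tilde\vr_r*|\nabla v|,\qquad
\text{where }\tilde\vr=\int_0^1\vr_s\,ds\text{ is again a kernel.}
\end{equation}

\begin{lem}\label{lem:mol}
Assume $\Bx$. If $\xi_r\to\xi$ modularly and $|\vr_r*\xi_r|\le C/r$, then
$\vr_r*\xi_r\to\xi$ modularly as $r\to0$. In particular,
$\nabla K_rv\to\nabla v$ modularly for bounded $v\in V$.
\end{lem}
\begin{proof}
The convergence holds in $L^1$. For large $\lambda$, \eqref{bal} and Jensen's
inequality for $M_Z^{**}$ give
\[
M\big(\vr_r*\xi_r/(C_0\lambda)\big)\le\vr_r*M(\xi_r/\lambda)+b ,
\]
and the right-hand side is uniformly integrable. The last claim follows from
\eqref{gradK} and (F2).
\end{proof}

For the rest of this section let $w\in V\cap L^\infty(\OT)$,
$w_0\in L^\infty(\Omega)$, $G\in L_{M^*}$ and $g\in L^1(\OT)$. For a bounded
Lipschitz function $\beta$ put $B(s)=\int_0^s\beta$ and
\[
\cL^\beta(\vp)=-\iint\big(B(w)-B(w_0)\big)\partial_t\vp
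+\iint G\cdot\nabla(\beta(w)\vp)-\iint g\beta(w)\vp .
\]
We write $\cL$ when $\beta\equiv1$. The hypothesis will be that
$\partial_tw=\dv G+g$ holds up to an error $\ve\ge0$:
\begin{equation}\label{eps}
|\cL(\vp)|\le\ve\|\vp\|_\infty .
\end{equation}

\begin{lem}[Chain rule under $\Bx$]\label{lem:sp}
Assume $\Bx$, and \eqref{eps} for $\vp\in\cD_0$. If $\beta\in C^1$, then
$|\cL^\beta(\vp)|\le\ve\|\beta\|_\infty\|\vp\|_\infty$ for all $\vp\in\cD$.
\end{lem}
\begin{proof}
Set $w=w_0$, $G=0$, $g=0$ for $t<0$. Then $\partial_tw-\dv G=g+\sigma$ in
$(-\infty,T)\times\Omega$, where $\sigma$ is a measure of total variation at most
$\ve$. Let $\vp\in\cD_0$, extended to a compactly supported Lipschitz function on
this set with the same supremum norm. Fix a smooth even kernel $\vr$ and put
$w_r=\vr_r*w$, with $r$ small.

Mollify the equation with $\vr_r$ in space and at scale $\tau$ in time. Multiply
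it by $\beta(w_{r,\tau})\vp$, where $w_{r,\tau}$ is the mollified function, and
integrate. As $\tau\to0$, both $w_{r,\tau}$ and its gradient converge boundedly
and in measure, so
\[
\Big|-\iint\big(B(w_r)-B(\vr_r*w_0)\big)\partial_t\vp
+\iint G\cdot\vr_r*\nabla(\beta(w_r)\vp)-\iint(\vr_r*g)\beta(w_r)\vp\Big|
\le\ve\|\beta\|_\infty\|\vp\|_\infty .
\]
The fields $\nabla(\beta(w_r)\vp)$ are bounded by $C/r$. By Lemma~\ref{lem:mol}
and (F2) they converge modularly to $\nabla(\beta(w)\vp)$. A second use of the
lemma shows that their mollifications do too. Letting $r\to0$ proves the claim
for $\vp\in\cD_0$. For $\vp\in\cD$, apply it to $K_r\vp\in\cD_0$ and use
Lemma~\ref{lem:mol} once more.
\end{proof}

Put $D_\tau v=(v(\cdot+\tau)-v)/\tau$ and $q_\tau(v)=\tau|D_\tau v|^2$.

\begin{lem}[Chain rule under $\Bd$]\label{lem:ti}
Assume $\Bd$, \eqref{eps} for $\vp\in\cD$, and $w(t)\to w_0$ in $L^1(\Omega)$ as
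$t\to0$.
\begin{itemize}
\item[(a)] For every cut-off $\theta$ and $k>0$,
$\ \limsup_{\tau\to0}\frac12\iint\theta\,q_\tau(T_k(w))\le\cL^{T_k}(\theta)+k\ve$.
\item[(b)] If $\iint\theta\,q_\tau(w)\to0$ for every cut-off $\theta$, then
$|\cL^\beta(\vp)|\le\ve\|\beta\|_\infty\|\vp\|_\infty$ whenever $\vp\in\cD$ or
$\vp$ is a cut-off, provided that $\beta(0)=0$ in the latter case.
\end{itemize}
\end{lem}
\begin{proof}
In all cases $v=\beta(w)\vp$ is a bounded element of $V$ that vanishes near $T$;
in (a) we take $\beta=T_k$, $\vp=\theta$. Extend $v$ by zero to $t<0$ and let
$v^\tau(t)=\frac1\tau\int_{t-\tau}^tv$. By Jensen's inequality and $\Bd$,
\[
M\Big(t,x,\frac{\nabla v^\tau}{C_0\lambda}\Big)\le
\frac1\tau\int_{(t-\tau)^+}^tM\Big(s,x,\frac{\nabla v(s,x)}\lambda\Big)ds+b(t,x).
\]
Hence $v^\tau\in\cD$ and $\nabla v^\tau\to\nabla v$ modularly. Moreover
$-\iint(w-w_0)\partial_tv^\tau=\iint v\,D_\tau w$. The assumption on the initial
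value gives $\iint\vp\,D_\tau B(w)\to-\iint(B(w)-B(w_0))\partial_t\vp$. So
\eqref{eps}, applied to $v^\tau$, yields
\[
\limsup_{\tau\to0}\Big|\cL^\beta(\vp)-\iint\vp\,\big(D_\tau B(w)-\beta(w)D_\tau w\big)\Big|
\le\ve\|\beta\|_\infty\|\vp\|_\infty .
\]
The expression in parentheses has modulus at most
$\frac12\|\beta'\|_\infty q_\tau(w)$, which proves (b). For $\beta=T_k$ it is at
least $\frac12q_\tau(T_k(w))$, because $0\le T_k'\le1$. This proves (a).
\end{proof}

\begin{lem}[An inequality up to the boundary]\label{lem:kato}
Assume one of the hypotheses of Theorem~\ref{th:nd}(c). Let $w_0=0$, and let
\eqref{eps} hold for $\vp\in\cD$. If $\beta\in C^1$ is nondecreasing,
$\beta(0)=0$ and $|\beta|\le1$, then $\cL^\beta(\theta)\le\ve$ for every cut-off
$\theta$.
\end{lem}
\begin{proof}
Let $v=\beta(w)\theta$, extended by zero to $t>T$, and
$v_r(t)=\frac1r\int_t^{t+r}v$. Set $w=0$ for $t<0$. By convexity of $B$,
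\begin{equation}\label{conv}
-\iint w\,\partial_tv_r=\iint\frac{w(t)-w(t-r)}r\,v
\ge-\iint B(w)D_r\theta\longrightarrow-\iint B(w)\theta' .
\end{equation}

Under $\Bu$ we have $\nabla v_r\to\nabla v$ modularly, as in the previous proof.
The claim follows from \eqref{eps} with $\vp=v_r$.

Under $\Btx$ take $\vp=K_rv_r$. The proof of Lemma~\ref{lem:mol}, with Jensen's
inequality on $(t,t+r)\times B_r(x)$, shows that $\nabla\vp\to\nabla v$ modularly.
The time term differs from the left-hand side of \eqref{conv} by
\[
-\iint\frac{K_r^*w-w}r\,\big(v(t+r)-v(t)\big),\qquad
K_r^*w=\sum_i\vr^i_r(-\,\cdot)*(\omega_iw).
\]
The first factor is uniformly integrable, by \eqref{seg} applied to $\omega_iw$.
The second is bounded and tends to zero in measure. So this term vanishes in the
limit.

Finally, let $M$ be isotropic and satisfy $\Bx$. Put
$\pi_r=\min\{1,(2\dist(x,\partial\Omega)/(cr)-1)^+\}$. Lemma~\ref{lem:sp} gives
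$\cL^\beta(\theta\pi_r)\le\ve$, so it suffices to show that $v\nabla\pi_r\to0$
modularly. On the support of $\nabla\pi_r$ we have $K_rv=0$. Hence, by \eqref{seg},
\[
|v\nabla\pi_r|\le C\min\Big\{\frac1r,\ \sum_i\omega_i\,\tilde\vr^i_r*|\nabla v|\Big\}.
\]
Now $M_Z^{**}$ is a nondecreasing convex function of $|\xi|$. For large
$\lambda$, \eqref{bal} and Jensen's inequality therefore bound
$M(v\nabla\pi_r/(C_0\lambda))$ by
$\sum_i\omega_i\,\tilde\vr_r^i*M(C\nabla v/\lambda)+b$, which is uniformly
integrable.
\end{proof}

\section{Proofs of the existence and uniqueness results}\label{s:ex}

\subsection{The approximate problems}
Let $\Lambda_n(\xi)=n\xi/(1+|\xi|)$. For fixed $z$ and $\xi$, the map
$\zeta\mapsto A(\zeta)+\Lambda_n(\zeta-\xi)$ is continuous, strictly monotone and
coercive, so it has exactly one zero. We can thus define $A_n$ by
\begin{equation}\label{split}
\xi=\zeta+\zeta',\qquad A_n(\xi)=A(\zeta)=\Lambda_n(\zeta').
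\end{equation}
Here $\zeta\cdot\zeta'\ge0$, so $|\zeta|\le|\xi|$. This bound and the uniqueness
of $\zeta$ show that $A_n$ is a Carath\'eodory function. By \eqref{split} it is
monotone, $A_n(0)=0$ and $|A_n|\le n$.

The space $\cX$ is separable in the norm
$\|\vp\|_1+\|\partial_t\vp\|_1+\|\nabla\vp\|_{L_M}$. Fix a countable set
$\cX_0=\{\vp^i\}$ that contains a dense subset of
$\{\vp\in\cX:\|\vp\|_\infty\le L\}$ for each rational $L$. By \eqref{gradK} there
are $r_n\to0$ with $\|\nabla(K_{r_n}\vp^i-\vp^i)\|_1\le n^{-2}$ for $i\le n$. Put
$\ve_n=r_n^3$. For $\vp\in\cX_0$ and $\vp_n=K_{r_n}\vp$ we then have
\begin{equation}\label{phin}
n\|\nabla\vp_n-\nabla\vp\|_1\to0,\qquad\ve_n\|\nabla\vp_n\|_2^2\to0 .
\end{equation}

Let $u_n$ be the solution from Section~\ref{ss:aux} for the field
$A_n(\xi)+\ve_n\xi$ and the data $T_n(f)$, $T_n(u_0)$. Split
$\nabla u_n=\zeta_n+\zeta_n'$ according to \eqref{split} and put
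\begin{equation}\label{en}
\begin{gathered}
J_n=A(\zeta_n),\qquad F_n=J_n+\ve_n\nabla u_n,\\
e_n=F_n\cdot\nabla u_n=J_n\cdot\zeta_n+\frac{n|\zeta_n'|^2}{1+|\zeta_n'|}+\ve_n|\nabla u_n|^2 .
\end{gathered}
\end{equation}
For $0\le\gamma\in C_c(\R)$, testing with $\int_0^{u_n}\gamma$ gives
\begin{equation}\label{apr}
\iint\gamma(u_n)e_n\le\int_\R\gamma\mu_n\,ds,\qquad
\mu_n(s)=\int_{\{|u_n|\ge|s|\}}|f|+\int_\Omega(|u_0|-|s|)^+ .
\end{equation}
In particular, $\int_{\{|u_n|<k\}}e_n$ is bounded in $n$ for each $k$. By
\eqref{en} and ($\mathcal A$2),
\begin{equation}\label{apr2}
\sup_n\int_{\{|u_n|<k\}}\big(M(\zeta_n)+M^*(J_n)\big)<\infty,\qquad
\int_{\{|u_n|<k\}}\big(|\zeta_n'|+\ve_n|\nabla u_n|\big)\to0 .
\end{equation}

\subsection{Convergence of truncations and the decay condition}
\begin{prop}\label{pr:S}
Along a subsequence that does not depend on the data, $u_n$ converges in
$L^1(\OT)$. The limit $u=\cS(f,u_0)$ satisfies \eqref{contr} and the first bound
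in \eqref{bdd}.
\end{prop}
\begin{proof}
For bounded data the $u_n$ are uniformly bounded, so $\nabla u_n$ and $F_n$ are
bounded in $L^1$ by \eqref{apr2}. By Section~\ref{ss:aux}, $\{u_n\}$ is
relatively compact in $L^1(\OT)$. Choose one subsequence for a countable dense set
of bounded data. The maps $(f,u_0)\mapsto u_n$ satisfy \eqref{contr}, so this
subsequence converges for all data. The estimates pass to the limit.
\end{proof}

Now fix the data. We may pass to further subsequences, since this does not
change $u$. So assume that $u_n\to u$ a.e., and that $u_n(\tau)\to u(\tau)$ in
$L^1(\Omega)$ for a.e.\ $\tau$. Define $\mu$ as $\mu_n$, with $u$ in place of
$u_n$. Then
\begin{equation}\label{decay}
\limsup_n\iint\gamma(u_n)e_n\le\int_\R\gamma\mu\,ds,\qquad
\lim_{|s|\to\infty}\mu(s)=0 .
\end{equation}

By \eqref{apr2} and (F1), $T_k(u)\in V$ and
$\one_{\{|u_n|<k\}}\zeta_n\rightharpoonup\nabla T_k(u)$ in $L^1$. We may also
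assume that $\one_{\{|u_n|<k\}}J_n$ converges weakly in $L^1$ for each
$k\in\mathbb N$. The limits for $k$ and for $k'>k$ agree on $\{|u|<k\}$. They
therefore define a field $J$ with $\one_{\{|u|<k\}}J\in L_{M^*}$ for all $k$.

Call $\psi_n\to\psi$ \emph{admissible} if the $\psi_n$ are uniformly bounded,
converge in measure, and vanish on $\{|u_n|\ge k\}$ for some fixed $k$. Then
\begin{equation}\label{weak}
\psi_nJ_n\rightharpoonup\psi J,\qquad\psi_nF_n\rightharpoonup\psi J,\qquad
\psi_n\zeta_n\rightharpoonup\psi\nabla u\qquad\text{in }L^1 .
\end{equation}
Let $\xi$ be a measurable field such that $\xi$ and $A(\xi)$ are bounded on a set
$E$. We have $e_n\ge0$, and $e_n\ge J_n\cdot\xi+A(\xi)\cdot(\zeta_n-\xi)$ by
($\mathcal A$3). So for admissible $\psi_n\ge0$,
\begin{equation}\label{low}
\liminf_n\iint\psi_ne_n\ge\int_E\psi\,\big(J\cdot\xi+A(\xi)\cdot(\nabla u-\xi)\big).
\end{equation}

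\subsection{Identification of the limit of the fluxes}
\begin{prop}\label{pr:id}
We have $J=A(\nabla u)$ a.e. Moreover, for admissible $\psi_n\ge0$,
\begin{equation}\label{lsc}
\liminf_n\iint\psi_ne_n\ge\iint\psi\,A(\nabla u)\cdot\nabla u .
\end{equation}
\end{prop}
\begin{proof}
Fix $l\in\mathbb N$ and $\xi\in\mathbb Q^N$. Put $E=\{|u|<l,\ |A(\xi)|<l\}$ and
\[e=\one_E\big(J\cdot\xi+A(\xi)\cdot(\nabla u-\xi)\big)\in L^1(\OT).\]
The functions $w_n=S_l(u_n)$ satisfy
\begin{equation}\label{wn}
\partial_tw_n=\dv G_n+g_n,\qquad G_n=h_l(u_n)F_n,\qquad
g_n=h_l(u_n)T_n(f)-h_l'(u_n)e_n .
\end{equation}
Along a subsequence, $(|G_n|+|g_n|)\,dz$ converges weakly-$*$ to a finite measure
$\nu$. With $w=S_l(u)$ and $G=h_l(u)J$, the distribution $\partial_tw-\dv G$ is a
finite measure.

Let $Q_r=(t_0-r^2,t_0+r^2)\times B_r(x_0)$. Almost every $z_0=(t_0,x_0)\in E$ is a
Lebesgue point of $e$ and $G$ with respect to these cylinders and satisfies
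$\nu(Q_r)\le C(z_0)r^{N+2}$ for small $r$. By Lemma~\ref{lem:diff} we may also
assume that, with $\xi_0=\nabla u(z_0)$ and suitable $c_r\to u(z_0)$,
\begin{equation}\label{tan}
\int_{Q_r}|w-\ell_r|=o(r^{N+3}),\qquad\ell_r(x)=c_r+\xi_0\cdot(x-x_0).
\end{equation}

Fix $\delta\in(0,1)$. Define $\eta$ by $\eta''(s)=(1-|s|/(\delta r))^+$ and
$\eta(0)=\eta'(0)=0$, so that $|\eta'|\le\delta r$. Let
$\phi=\phi_1((t-t_0)/r^2,(x-x_0)/r)$, where
$0\le\phi_1\in C_c^\infty((-1,1)\times B_1)$ has integral one. Testing \eqref{wn}
with $\eta'(w_n-\ell_r)\phi$ gives, for $\psi_n=\eta''(w_n-\ell_r)\phi$,
\[
\iint\psi_nG_n\cdot(\nabla w_n-\xi_0)=\iint\eta(w_n-\ell_r)\partial_t\phi
+\iint\eta'(w_n-\ell_r)(g_n\phi-G_n\cdot\nabla\phi).
\]
For small $r$ we have $|\ell_r|+r<l$ on $Q_r$. Then $|u_n|<l$ wherever
$\psi_n\ne0$. So $\psi_n$ is admissible and the left-hand side equals
$\iint\psi_n(e_n-F_n\cdot\xi_0)$. By \eqref{weak} and \eqref{low},
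\[
\iint\eta''(w-\ell_r)\,\phi\,(e-G\cdot\xi_0)
\le\frac{C\delta}r\int_{Q_r}|w-\ell_r|+C\delta\,\nu(Q_r).
\]
Divide by $r^{N+2}$ and let $r\to0$. By \eqref{tan}, the mean over $Q_r$ of
$1-\eta''(w-\ell_r)\in[0,1]$ tends to zero. We obtain
$e(z_0)-J(z_0)\cdot\xi_0\le C(z_0)\delta$.

Since $\delta$ is arbitrary, $(J-A(\xi))\cdot(\nabla u-\xi)\ge0$ a.e.\ on $E$.
Varying $l$ and $\xi$ and using continuity of $A$, we get this inequality at
a.e.\ point of $\OT$ for all $\xi\in\R^N$. At such a point take
$\xi=\nabla u-s\zeta$ with $\zeta\in\R^N$ and let $s\downarrow0$. This gives
$J=A(\nabla u)$.

Finally, \eqref{lsc} follows from \eqref{low} with $\xi=\nabla u$ and
$E=\{|\nabla u|+|A(\nabla u)|\le L\}$, as $L\to\infty$.
\end{proof}

\subsection{Main proofs}
\begin{proof}[Proof of Theorem~\ref{th:ex}]
We already have (iii) and ($\mathcal R$1). Since $\cS(0,0)=0$, (iii) gives
$u\in L^\infty(0,T;L^1(\Omega))$. Condition ($\mathcal R$3) follows from
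\eqref{decay} and \eqref{lsc}.

\emph{The defect.} By \eqref{apr}, along a subsequence the formula
\[
\int\Phi\,dm=\lim_n\iint\Phi(z,u_n)e_n-\iint\Phi(z,u)A(\nabla u)\cdot\nabla u,
\qquad\Phi\in C_c(\overline{\OT}\times\R),
\]
defines a Radon measure. It is nonnegative by \eqref{lsc} and has the required
decay by \eqref{decay}. For $h\in C_c^1(\R)$ and $\vp\in\cD_0$ we have
\begin{equation}\label{renn}
-\iint\big(H(u_n)-H(T_n(u_0))\big)\partial_t\vp+\iint h(u_n)F_n\cdot\nabla\vp
+\iint h'(u_n)e_n\vp=\iint T_n(f)h(u_n)\vp .
\end{equation}
The limit of this identity is ($\mathcal R2'$). This proves (i).

\emph{Rough test functions.} Let $\vp\in\cX_0$ and $\vp_n=K_{r_n}\vp$. Recall
that $|J_n|\le n$ and that $\ve_n\int_{\{|u_n|<k\}}|\nabla u_n|^2$ is bounded. So
\eqref{phin}, \eqref{weak} and (F1) give, for admissible $\psi_n$,
\begin{equation}\label{rough}
\iint\psi_nF_n\cdot\nabla\vp_n\to\iint\psi\,A(\nabla u)\cdot\nabla\vp .
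\end{equation}
Use $\theta\vp_n$ in \eqref{renn}, with a cut-off $\theta$. By \eqref{rough},
\eqref{decay} and \eqref{lsc},
$|\cE_u(h,\theta\vp)|\le2\|\vp\|_\infty\int|h'|\mu$. By the choice of $\cX_0$
this extends to $\vp\in\cX$. We record for later use that
\begin{equation}\label{EX}
|\cE_u(h,\vp)|\le2\|\vp\|_\infty\int_\R|h'|\mu\,ds\qquad\text{for }\vp\in\cD\cap\cX .
\end{equation}

\emph{The entropy inequality.} Let $0\le\eta''\in C_c(\R)$,
$\eta(0)=\eta'(0)=0$ and $\vp\in\cX_0$. Testing with $\eta'(u_n-\vp_n)$ gives
\begin{multline*}
\int_\Omega\eta(u_n-\vp_n)(\tau)
+\int_0^\tau\!\!\int_\Omega\eta''(u_n-\vp_n)(e_n-F_n\cdot\nabla\vp_n)\\
=\int_\Omega\eta(T_n(u_0)-\vp_n(0))
+\int_0^\tau\!\!\int_\Omega(T_n(f)-\partial_t\vp_n)\eta'(u_n-\vp_n).
\end{multline*}
The sequence $\one_{(0,\tau)}\eta''(u_n-\vp_n)$ is admissible. So \eqref{lsc} and
\eqref{rough} yield \eqref{ent} with $\eta,\eta'$ in place of $\Theta_k,T_k$.
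This inequality is stable under uniformly bounded convergence of $\vp$ in the
norm of $\cX$, so it holds for all $\vp\in\cX$. Letting
$\eta''\uparrow\one_{(-k,k)}$ proves (ii).

For bounded data $u$ is bounded, and ($\mathcal R2'$) with $h=h_l$, $l\to\infty$,
is the weak formulation. The second bound in \eqref{bdd} follows from
\eqref{ent} with $\vp=0$ and large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nd}]
Let $u$ satisfy ($\mathcal R$1) and ($\mathcal R$3). Denote by $\cL_l$ and
$\cL_l^\beta$ the functionals of Section~\ref{s:ap} for
\[(w,w_0,G,g)=\big(S_l(u),\ S_l(u_0),\ h_l(u)A(\nabla u),\ h_l(u)f\big).\]
Then
\begin{equation}\label{Ll}
\begin{gathered}
\cL_l(\vp)=\cE_u(h_l,\vp)-\iint h_l'(u)A(\nabla u)\cdot\nabla u\,\vp,\\
\cL_l^h(\vp)=\cE_u(h,\vp)\quad\text{if }\supp h\subset(-l,l).
\end{gathered}
\end{equation}

(a) By ($\mathcal R2'$) and ($\mathcal R$3), $\cL_l$ satisfies \eqref{eps} on
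$\cD_0$ with a constant $\ve(l)\to0$. Lemma~\ref{lem:sp} gives
$|\cE_u(h,\vp)|\le\ve(l)\|h\|_\infty\|\vp\|_\infty$ for $\vp\in\cD$ and all large
$l$. Hence ($\mathcal R$2) holds.

\smallskip
(b), \emph{existence.} Let $u$ be $\cS(f,u_0)$, or any renormalized solution that
satisfies \eqref{ent}. Since $M\in\Delta_2$, we have $\cD\subset\cX$. By
\eqref{EX} or by ($\mathcal R$2), $\cL_l$ satisfies \eqref{eps} on $\cD$ with
$\ve(l)\to0$.

Take a time-independent $\vp\in C_c^\infty(\Omega)$ in \eqref{ent}, let
$\tau\to0$, divide by $k$ and let $k\to0$. This gives
$\limsup_{\tau\to0}\|u(\tau)-\vp\|_1\le\|u_0-\vp\|_1$. Hence $u(\tau)\to u_0$ in
$L^1$, and Lemma~\ref{lem:ti} applies.

For $l>k$ we have $T_k(S_l(u))=T_k(u)$. Integrating \eqref{ent} with $\vp=0$
against $-\theta'(\tau)$ shows that $\lim_l\cL_l^{T_k}(\theta)\le0$. So
Lemma~\ref{lem:ti}(a) yields
\begin{equation}\label{q0}
\lim_{\tau\to0}\iint\theta\,q_\tau(T_k(u))=0\qquad\text{for all $k$ and all cut-offs }\theta .
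\end{equation}
As $q_\tau(S_l(u))\le q_\tau(T_{l+1}(u))$, Lemma~\ref{lem:ti}(b) and \eqref{Ll}
give ($\mathcal R$2) as in (a).

\smallskip
(b), \emph{uniqueness, and} (c). Let $u,v$ be two solutions of the kind
considered. Put
\[
w=S_l(u)-S_l(v),\qquad G=h_l(u)A(\nabla u)-h_l(v)A(\nabla v),\qquad w_0=0,\qquad g=0 .
\]
By ($\mathcal R$2), ($\mathcal R$3) and $\|(h_l(u)-h_l(v))f\|_1\to0$, inequality
\eqref{eps} holds on $\cD$ with $\ve(l)\to0$. Fix an odd nondecreasing
$\beta\in C^1$ with $|\beta|\le1$, $\beta'(0)>0$ and $\supp\beta'\subset[-1,1]$.
In case (c) use Lemma~\ref{lem:kato}. In case (b) use Lemma~\ref{lem:ti}(b),
which applies by \eqref{q0} for $u$ and $v$. In both cases
\begin{equation}\label{uni}
-\iint\theta'B(w)+\iint\theta\beta'(w)\,G\cdot\nabla w\le\ve(l).
\end{equation}
Where $|u|\le l$ and $|v|\le l$, we have $G\cdot\nabla w\ge0$. On the rest of
$\{|w|\le1\}$, both $|u|$ and $|v|$ are at least $l-1$. There Young's inequality
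and ($\mathcal A$2) give
\[
|G\cdot\nabla w|\le C\,\one_{\{l-1\le|u|\le l+1\}}A(\nabla u)\cdot\nabla u
+C\,\one_{\{l-1\le|v|\le l+1\}}A(\nabla v)\cdot\nabla v .
\]
The integral of the right-hand side tends to zero by ($\mathcal R$3). Fatou's
lemma in \eqref{uni} now gives $-\iint\theta'B(u-v)\le0$ for every cut-off
$\theta$. Hence $u=v$.
\end{proof}

\section{Proof of nonexistence and nonuniqueness}\label{s:ce}

\subsection{A discrete heat exchanger}
For large $j\in\mathbb N$ put
\begin{equation}\label{par}
\lambda_j=2^{-j},\quad n_j=2j^4,\quad\delta_j=\lambda_jn_j^{-6},\quad
\tau_j=(\lambda_jn_j^{-9})^p,\quad\kappa_j=(\lambda_jn_j^{3N+3})^{-1}.
\end{equation}
We drop the index while $j$ is fixed. The dyadic cubes of side $\lambda$ in
$\R^N$ are called \emph{$j$-blocks}. Each is divided into $n^{3N}$ cubic
\emph{cells} of side $d=\lambda n^{-3}$.

Let $U_j(x)=1$ if the fractional part of $2^jx_1$ is less than $1/2$, and
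$U_j(x)=-1$ otherwise. Cut a $j$-block into four equal quarters in the direction
$x_1$. On them $U_j$ has the signs $(+,+,-,-)$ and $U_{j+1}$ has the signs
$(+,-,+,-)$. So we want to swap the two middle quarters.

Cut the second quarter, again in the direction $x_1$, into equal slabs
$X_1,\dots,X_n$, and the third into equal slabs $Y_1,\dots,Y_n$. Let $W$ be the
lowest layer of cells of the block in the direction $x_2$; here we use $N\ge2$.
All these sets are unions of cells. We consider $n^2+1$ partitions of the block,
repeated in all blocks. The first consists of the two halves on which $U_j$ is
constant. The others are indexed by $(i,k)\in\{1,\dots,n\}^2$ in lexicographic
order. Partition $(i,k)$ consists of $X_i\cup Y_k\cup W$ and of the remaining
cells, taken one by one. Every part of every partition is connected through
common faces of its cells.

Let $E_0$ and $E_{ik}$ be the operators of averaging over the parts. They are
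contractions in $L^1$ and $L^\infty$ of each block, and they preserve constants.
Put
\[
\Pi_j=E_{nn}\cdots E_{12}E_{11}E_0,\qquad\Pi_j^*=E_0E_{11}E_{12}\cdots E_{nn}.
\]

\begin{lem}\label{lem:swap}
On each $j$-block $Q$,
\[\|\Pi_jU_j-U_{j+1}\|_{L^1(Q)}+\|\Pi_j^*U_{j+1}-U_j\|_{L^1(Q)}\le Cj^{-2}|Q|.\]
\end{lem}
\begin{proof}
Note that $E_0U_j=U_j$. Let $E_{ik}'$ average over $X_i\cup Y_k$ and change
nothing elsewhere. If $y$ is constant on cells and $|y|\le1$, then
$\|E_{ik}y-E'_{ik}y\|_{L^1(Q)}\le4|W|=4n^{-3}|Q|$. So we may replace all $E_{ik}$
by $E'_{ik}$, at the total cost $4|Q|/n$.

After an affine change of values, each $X_i$ starts with the value $1$ and each
$Y_k$ with the value $0$. Their common value $y_{ik}$ after contact $(i,k)$ obeys
\[
y_{ik}=\tfrac12(y_{i,k-1}+y_{i-1,k}),\qquad y_{i0}=1,\qquad y_{0k}=0 .
\]
So $y_{ik}$ is the probability of at least $k$ heads in $i+k-1$ tosses of a fair
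coin. By Chebyshev's inequality, the final value on $X_i$ satisfies
$y_{in}\le\min\{1,2n(n-i+1)^{-2}\}$. Averaging preserves the integral, hence
\[
\sum_k(1-y_{nk})=\sum_iy_{in}\le C\sqrt n .
\]
The two quarters are therefore swapped with an error at most
$Cn^{-1/2}|Q|\le Cj^{-2}|Q|$. For $\Pi_j^*$ the argument is the same, because the
reversed order becomes lexicographic when the slabs are numbered backwards.
\end{proof}

\subsection{The modular functions}
Fix a large $j_0$. Put $t_{j_0}=0$, $t_{j+1}=t_j+(n_j^2+1)\tau_j$ and
$t_*=\lim t_j$. We take $j_0$ so large that $2t_*<T$. \emph{Stage $j$} is the
interval $(t_j,t_{j+1})$. It consists of $n_j^2+1$ \emph{steps} of length
$\tau_j$, one for each of the above partitions, in their order.

In a given step let $\Gamma$ be the union of the boundaries of all parts. Let
$\vartheta(t)$ vanish at the ends of the step, equal $1$ on its middle third, and
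be affine on the other two thirds. Define
\[
\chi_j(t,x)=\vartheta(t)\min\big\{1,(\dist(x,\Gamma)/\delta_j-1)^+\big\}.
\]
For the \emph{first} $N$-function set $\chi_j=0$ outside stage $j$. For the
\emph{second} one, extend $\chi_j$ evenly about $t_*$ to the \emph{reflected
stage} $(s_{j+1},s_j)$, where $s_j=2t_*-t_j$, and by zero elsewhere. In both
cases let
\begin{align*}
\text{(DP)}\qquad a&=\sum_{j\ge j_0}a_j\chi_j^q,&a_j&=\tau_j^{-1}\kappa_j^{-q},\\
\text{(VE)}\qquad P&=p+\sum_{j\ge j_0}\gamma_j\chi_j,&\kappa_j^{p+\gamma_j}&=\tau_j^{-1}.
\end{align*}
The following property is immediate.
\begin{itemize}
\item[(P)] During stage $j$ or its reflection, $M=|\xi|^p$ where $\chi_j=0$.
Where $\chi_j=1$, we have $M=M_j(|\xi|)$ with $M_j$ convex and
$\tau_jM_j(\kappa_j)\ge1$.
\end{itemize}
For radial $M$ one has $M^*(M(s)/s)\le M(s)$. So $A$ satisfies
($\mathcal A$1)--($\mathcal A$3), and $A(\xi)\cdot\xi=M(\xi)$. We call a time
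interval \emph{regular} if its closure does not contain $t_*$.

\begin{lem}
These functions belong to the classes {\rm(DP)} and {\rm(VE)}. They satisfy $\Bx$
on regular intervals, and $C_c^\infty(\OT)$ is dense in $V$.
\end{lem}
\begin{proof}
In the metric $|x-y|+|t-s|^{1/p}$, the function $\chi_j$ has Lipschitz constant
at most $C\tau_j^{-1/p}$. So the $\alpha$-H\"older seminorm of $a_j\chi_j^q$ is
at most $Ca_j\tau_j^{-\alpha/p}\le C\lambda_j^{q-p-\alpha}n_j^C$, which is
summable.

In (VE) we have $\kappa_j^{\gamma_j}=n_j^{p(3N+12)}$. For large $j$ this gives
$0<\gamma_j\le C(\log j)/j$, and we also have $\tau_j\ge4^{-pj}$. At Euclidean
distance $r$, the increment of $\gamma_j\chi_j$ is at most
$C\gamma_j\min\{1,r/\tau_j\}$. If $r\le16^{-pj}$, this is at most $C\sqrt r$.
Otherwise $j\ge c\log(1/r)$, so $\gamma_j\le C\log\log(1/r)/\log(1/r)$ for small
$r$. At most two summands contribute to an increment of $P$.

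On a regular interval $a^{1/q}$ and $P$ are Lipschitz. Let $a_-$ and $P_-$ be the
infima over $Z=\{t\}\times B_r(x)$, and let $|\xi|\le1/r$. Then
$a|\xi|^q\le Ca_-|\xi|^q+C$ and $|\xi|^P\le C|\xi|^{P_-}+1$. In (DP) the function
$M_Z$ is convex, and in (VE) we have $M_Z^{**}\ge|\xi|^{P_-}-1$. This gives $\Bx$.

Since $M\in\Delta_2$, modular and norm convergence agree. Every $v\in V$ is a
limit of bounded functions that vanish for $t$ near $0$, $t_*$ and $T$. Apply
Lemma~\ref{lem:mol} to such a function, and then mollify $K_rv$, whose gradient
is bounded, in time.
\end{proof}

We will use the following consequences. Let $v\in V$ be a bounded weak solution
with bounded $f$ on a regular interval $[s',s'')$, and take its weakly-$*$
continuous representative. By Lemma~\ref{lem:sp} with $\ve=0$, for every $s$ in
the interval it is a renormalized solution on $(s,s'')$ with initial value
$v(s)$. By Theorem~\ref{th:nd} it is the solution given there by
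Theorem~\ref{th:ex}, so \eqref{contr} and \eqref{bdd} hold from every initial
time. By ($\mathcal R$2), $v^2$ also has a weakly-$*$ continuous representative,
whose value at $s$ is $v(s)^2$. Thus $v\in C([s',s'');L^2(\Omega))$.

Theorem~\ref{th:nd} also shows that, for any $L^1$ data, every renormalized
solution on $(0,T)$ coincides with $\cS(f,u_0)$ on $(0,t_*)$.

\subsection{Solutions follow the discrete dynamics}
Let $L\ge1$. An \emph{$L$-solution} on a time interval is a weak solution $v\in V$
with $f=0$ such that $|v|\le L$ and the integral of $M(\nabla v)$ is at most $L$.
From now on $\|\cdot\|_1$ is the norm of $L^1(\R^N)$. Constants $C_L$ depend only
on $L,p,N,\Omega$, and not on $j$ or $j_0$.

\begin{prop}\label{pr:stage}
If $v$ is an $L$-solution on stage $j$, then
$\|v(t_{j+1})-\Pi_jv(t_j)\|_1\le C_Lj^{-4}$. On a reflected stage, likewise,
$\|v(s_j)-\Pi_j^*v(s_{j+1})\|_1\le C_Lj^{-4}$.
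\end{prop}
\begin{proof}
Consider a step $I=(s,s+\tau)$ with middle third $I'$ and averaging operator $E$.
There are $n^2+1$ steps and the operators are contractions. So it suffices to show
\begin{equation}\label{step}
\|v(s+\tau)-Ev(s)\|_1\le C_Ln^{-3}.
\end{equation}
The blocks whose closures meet $\partial\Omega$ have total measure at most
$C\lambda\le Cn^{-3}$, so they can be ignored. Let $D$ be a part of a block
inside $\Omega$. Put $\phi=\one_D\min\{1,\dist(\cdot,\Gamma)/\delta\}$,
$D^\circ=\{x\in D:\dist(x,\Gamma)\ge2\delta\}$, and
\[
\Phi_D=\int_I\!\int_D|A(\nabla v)||\nabla\phi|,\qquad
\Psi_D=\int_{I'}\!\int_{D^\circ}|\nabla v| .
\]

\emph{The solution becomes almost constant on $D$.} Choose $s'\in I'$ with
$v(s')\in W^{1,1}$ and $\int_{D^\circ}|\nabla v(s')|\le3\Psi_D/\tau$. Remove from
each cell a boundary layer of width $2\delta$. This removes a fraction at most
$Cn^{-3}$ of its volume. If two cells of $D$ share a face, the convex hull of the
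two reduced cells is a box contained in $D^\circ$. Apply Poincar\'e's inequality
on such boxes along a chain of distinct cells. It shows that the means of $v(s')$
over any two reduced cells of $D$ differ by at most
$Cd^{1-N}\int_{D^\circ}|\nabla v(s')|$. Let $c$ be one of these means. Using
Poincar\'e's inequality on each of the at most $n^{3N}$ reduced cells, we get
\begin{equation}\label{flat}
\int_D|v(s')-c|\le Cn^{3N}\lambda\,\Psi_D/\tau+CLn^{-3}|D| .
\end{equation}

\emph{It stays so, and its mean hardly changes.} We have
\[
\int|v(s+\tau)-c|\,\phi\le\int|v(s')-c|\,\phi+\Phi_D,\qquad
\Big|\int(v(s+\tau)-v(s))\,\phi\Big|\le\Phi_D .
\]
The second inequality comes from the weak formulation. For the first, use
($\mathcal R$2) between $s'$ and $s+\tau$ with functions $h$ that satisfy
$|h|\le1$, are nondecreasing on $[-L,L]$, and approximate
$\operatorname{sign}(\cdot-c)$ there. The term
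$h'(v)A(\nabla v)\cdot\nabla v\,\phi$ is nonnegative and can be dropped. Since
$\phi=1$ on the reduced cells, these inequalities and \eqref{flat} give
\begin{equation}\label{onD}
\int_D|v(s+\tau)-Ev(s)|\le C\big(n^{3N}\lambda\,\Psi_D/\tau+\Phi_D+Ln^{-3}|D|\big).
\end{equation}

\emph{Summation over the parts.} On the support of $\nabla\phi$ we have
$\chi_j=0$, so $|A(\nabla v)|=|\nabla v|^{p-1}$. By H\"older's inequality and
\eqref{par},
\[
\sum_D\Phi_D\le\delta^{-1}L^{1-1/p}(\tau|\Omega|)^{1/p}\le C_Ln^{-3}.
\]
On $I'\times D^\circ$ we have $\chi_j=1$. By convexity,
$|\xi|\le\kappa+\kappa M_j(|\xi|)/M_j(\kappa)$. So (P) gives
\[
\sum_D\Psi_D\le\kappa\tau(|\Omega|+L).
\]
Since $n^{3N}\lambda\kappa=n^{-3}$, summing \eqref{onD} proves \eqref{step}.
\end{proof}

Let $v$ be an $L$-solution on $(t_j,t_*)$. Let $\bar v_j$ and $\hat v_j$ be the
averages over $j$-blocks of $v(t_j)$ and of $v(t_j)U_j$. Then
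$E_0v(t_j)=\bar v_j+\hat v_jU_j$ and $|\bar v_j|+|\hat v_j|\le L$. Both functions
are constant on $i$-blocks for all $i\ge j$. Summing the errors in
Lemma~\ref{lem:swap} and Proposition~\ref{pr:stage}, we find a constant $C_L^*$
such that
\begin{equation}\label{mix}
\|v(t_i)-\bar v_j-\hat v_jU_i\|_1\le C_L^*/j\qquad\text{for all }i>j .
\end{equation}
The mean of $|U_{i+1}-U_i|$ over a $j$-block is $1$, and
$\|\hat v_j\|_1\ge|\int_\Omega v(t_j)U_j|$. Hence
\begin{equation}\label{crit}
\Big|\int_\Omega v(t_j)U_j\Big|>\frac{2C_L^*}j\quad\Longrightarrow\quad
\inf_{i>j}\|v(t_{i+1})-v(t_i)\|_1>0 .
\end{equation}

We now fix $j_0$. Let $L_0=\max\{1,|\Omega|\}$ and take $j_0$ so large that
$2C^*_{L_0}/j_0<|\Omega|/2$. Choose $u_0^*\in C_c^\infty(\Omega)$ with
$|u_0^*|\le1$ and $\int_\Omega u_0^*U_{j_0}\ge|\Omega|/2$. By \eqref{bdd},
$\cS(0,u_0^*)$ is an $L_0$-solution, and it satisfies the hypothesis of
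\eqref{crit} with $j=j_0$.

\subsection{Proof of Theorem~\ref{th:ce}(a)}
Take the first $N$-function, so that $M=|\xi|^p$ for $t\ge t_*$. Let $\mathcal N$
be the set of data for which $\cS(f,u_0)(t)$ has no limit in $L^1(\Omega)$ as
$t\uparrow t_*$. By \eqref{contr} its complement is closed. By \eqref{crit} it
contains $(0,u_0^*)$.

\medskip\noindent\textbf{The set $\mathcal N$ is dense.}
It suffices to approximate bounded data $(f,u_0)$ such that $f=0$ for $t$ near
$t_*$. Let $\ve\in(0,1)$, let $j$ be large, and for small $\sigma>0$ put
\[
f^\pm=f\pm\frac\ve\sigma\,\one_{(t_j-\sigma,t_j)}(t)\,U_j(x),\qquad v^\pm=\cS(f^\pm,u_0).
\]
Then $\|f^\pm-f\|_{L^1(\OT)}=\ve|\Omega|$. By \eqref{bdd}, $\|v^\pm\|_\infty$ and
$\iint M(\nabla v^\pm)$ are bounded by some $L$ independent of $j$ and $\sigma$.
Fix $j$ so large that $f=0$ on $(t_j,t_*)$ and $2C_L^*/j<\ve|\Omega|/2$.

The functions $v^\pm$ agree up to time $t_j-\sigma$, and their fluxes are
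uniformly integrable by (F1). The weak formulation therefore gives
$v^+(t_j)-v^-(t_j)\to2\ve U_j$ weakly-$*$ in $L^\infty(\Omega)$ as $\sigma\to0$.
So for small $\sigma$ and one of the two signs,
$|\int_\Omega v^\pm(t_j)U_j|\ge\ve|\Omega|/2$. By \eqref{crit}, the corresponding
data lie in $\mathcal N$.

\medskip\noindent\textbf{Data in $\mathcal N$ have no renormalized solution.}
Let $u$ be a renormalized solution and $w=S_l(u)$. By ($\mathcal R$2) with
$h=h_l$ and $h=2S_lh_l$, the functions $w$ and $w^2$ have weakly-$*$ continuous
representatives $w(t)$ and $\tilde w(t)$ on $[0,T)$.

On $(t_*,T)$ we have $\partial_tw=\dv G+g$ with $\nabla w\in L^p$, $G\in L^{p'}$
and $g\in L^1$. Let $\phi\in C_c^\infty(\Omega)$ and let $\vr$ be a smooth
kernel. For small $r$, the function $t\mapsto\int(\vr_r*w(t))^2\phi$ is
absolutely continuous on $[t_*,T)$. Its derivative is bounded by
\[
C\|g(t)\|_1+C\|G(t)\|_{p'}\big(1+\|\nabla w(t)\|_p\big),
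\]
which is integrable and independent of $r$. Letting $r\to0$, we see that
$\int w(t)^2\phi$ is continuous on $[t_*,T)$. It equals $\int\tilde w(t)\phi$ for
a.e.\ $t$, so $\tilde w(t_*)=w(t_*)^2$.

Consequently, as $t\uparrow t_*$, we have $w(t)\rightharpoonup w(t_*)$ and
$\int w(t)^2\to\int w(t_*)^2$. Thus $S_l(u(t))$ converges in $L^2(\Omega)$ for
every $l$.

Recall that $u=\cS(f,u_0)$ on $(0,t_*)$. Comparing $u$ with solutions for bounded
data by \eqref{contr}, we get $\|u(t)-S_l(u(t))\|_1\to0$ as $l\to\infty$,
essentially uniformly in $t<t_*$. So $u(t)$ converges in $L^1$ as
$t\uparrow t_*$, that is, $(f,u_0)\notin\mathcal N$. \qed

\subsection{Proof of Theorem~\ref{th:ce}(b)}
Take the second $N$-function and let $v=\cS(0,u_0^*)$ on $(0,t_*)$. If $y$ and
$y'$ are constant on $i$-blocks, then $\|y+y'U_i\|_1=\int\max\{|y|,|y'|\}$. So
\eqref{mix} shows that $\bar v_j$ and $\hat v_j$ converge in $L^1$, with errors
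at most $2C^*_{L_0}/j$. The limits $\bar v$ and $\hat v$ vanish outside $\Omega$
and satisfy $|\bar v|+|\hat v|\le1$. Our choice of $j_0$ gives $\hat v\ne0$, and
\begin{equation}\label{left}
\|v(t_j)-\bar v-\hat vU_j\|_1\to0 .
\end{equation}

Let $\hat y$ be any measurable function with $|\hat y|=|\hat v|$. There is a
continuum of such functions. Put $y_i=\bar v+\hat yU_i$, and let $v_i$ be the
solution on $(s_i,T)$ with $f=0$ and $v_i(s_i)=y_i$. It is an $L_0$-solution.
Replace $\bar v$ and $\hat y$ by their averages over $j$-blocks, which converge
to them in $L^1$, and apply Lemma~\ref{lem:swap} and Proposition~\ref{pr:stage}
on the reflected stages $i-1,\dots,j$. This gives
\[
\sup_{i\ge j}\|v_i(s_j)-y_j\|_1\to0\qquad\text{as }j\to\infty .
\]
By \eqref{contr}, $v_i$ therefore converges in $L^1(\Omega)$, uniformly on each
$[s_j,T)$, to a function $\tilde v$ defined on $(t_*,T)$. Again by \eqref{contr},
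on $(s_j,T)$ this function is the solution with initial value $\tilde v(s_j)$. So
$|\tilde v|\le1$, $\int_{t_*}^T\int_\Omega M(\nabla\tilde v)\le|\Omega|$, and
\begin{equation}\label{right}
\|\tilde v(s_j)-\bar v-\hat yU_j\|_1\to0 .
\end{equation}

Let $u=v$ for $t<t_*$ and $u=\tilde v$ for $t>t_*$. Conditions ($\mathcal R$1) and
($\mathcal R$3) are clear. We use ($\mathcal R$2) on $(0,t_j)$ and on $(s_j,T)$,
and note that $s_j-t_j\to0$. For $h\in C^1_c(\R)$ and $\vp\in\cD$ this gives
\[
\cE_u(h,\vp)=\lim_{j\to\infty}\int_\Omega\big(H(\tilde v(s_j))\vp(s_j)-H(v(t_j))\vp(t_j)\big).
\]
The functions $U_j$ take the values $\pm1$ and tend to zero weakly-$*$. By
\eqref{left}, \eqref{right} and $|\hat y|=|\hat v|$, both $H(v(t_j))$ and
$H(\tilde v(s_j))$ converge weakly-$*$ to
\[\tfrac12H(\bar v+|\hat v|)+\tfrac12H(\bar v-|\hat v|).\]
Since $\vp$ is Lipschitz in $t$, we get $\cE_u(h,\vp)=0$. So $u$ is a
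renormalized solution. By \eqref{right}, different $\hat y$ give different
solutions. \qed

\begin{rem}
For the first $N$-function, \eqref{left} holds as well. The weak solution
$v=\cS(0,u_0^*)$ then satisfies $v(t_*)=\bar v$, whereas
$\|v(t_j)\|_2^2\to\|\bar v\|_2^2+\|\hat v\|_2^2$. The energy
$\frac12\|\hat v\|_2^2$ is lost at time $t_*$, although
$A(\nabla v)\cdot\nabla v$ is integrable. This is the loss that the measure $m$
records.
\end{rem}

\section{Appendix}

\begin{lem}\label{lem:diff}
Let $w\in L^1(0,T;W^{1,1}(\Omega))$ satisfy $\partial_tw=\dv G+\sigma$, where
$G\in L^1$ and $\sigma$ is a finite measure. For a.e.\ $z_0$ there are numbers
$c_r\to w(z_0)$ such that
\[\int_{Q_r}|w-c_r-\nabla w(z_0)\cdot(x-x_0)|=o(r^{N+3})\qquad\text{as }r\to0.\]
\end{lem}
\begin{proof}
The cylinders $Q_r$ are the balls of a metric for which Lebesgue measure is
doubling. So a.e.\ $z_0$ is a Lebesgue point of $w$, $\nabla w$ and $G$ with
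respect to them, and satisfies $|\sigma|(Q_r)=O(r^{N+2})$. Put
$v=w-\nabla w(z_0)\cdot(x-x_0)$ and $y(t)=\int v(t,x)\vr_r(x-x_0)\,dx$, with a
smooth kernel $\vr$. By Poincar\'e's inequality,
\[
\int_{Q_r}|v-y|\le Cr\int_{Q_r}|\nabla w-\nabla w(z_0)|=o(r^{N+3}).
\]
The equation is unchanged if $G$ is replaced by $G-G(z_0)$. So the essential
oscillation of $y$ on $(t_0-r^2,t_0+r^2)$ is at most
\[
Cr^{-N-1}\int_{Q_r}|G-G(z_0)|+Cr^{-N}|\sigma|(Q_r)=o(r).
\]
Take for $c_r$ the mean of $y$ over this interval.
\end{proof}

\begin{lem}\label{lem:M}
Each of the conditions $(\mathcal M)$ and $(\mathcal M_p)$ of \cite{CGZ} implies
$\Bx$ and $\Btx$.
\end{lem}
\begin{proof}
Let $\gamma=N$ under $(\mathcal M)$, and $\gamma=N/p$ under $(\mathcal M_p)$,
which requires $p<N$. In both cases $\gamma>1$. The conditions provide constants
$C_0\ge1$ and $R$ with the following property. For small $\delta$ and every
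space-time cube $Z'$ of side less than $\delta$,
\[
M(z,\xi)\le C_0M_{Z'}^{**}(\xi)\qquad\text{for a.e. }z\in Z'\cap\OT
\text{ and }R<|\xi|\le\delta^{-\gamma}.
\]
Take $\delta=4r$, so that $1/r\le\delta^{-\gamma}$ for small $r$. Choose countably
many cubes $Z'$ of side $3r$ such that each set $(t-r,t+r)\times B_r(x)$ lies in
one of them. For a.e.\ $(t,x)$ and both choices of $Z$ we have
$M^{**}_{Z'}\le M_Z^{**}$. Since $M(\xi/C_0)\le M(\xi)/C_0$, we obtain
\eqref{bal} with $b=\sup_{|\xi|\le R}M(\cdot,\xi)$.
\end{proof}

\end{document}
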